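\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\newcommand{\dft}[1]{\textbf{\textit{#1}}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\E}{\mathbf{E}}

\title{Lower Bounds for Approximating Graph Parameters\\ via Random Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eden and Rosenbaum proved a general reduction from communication complexity to graph query complexity. Combining it with the lower bound for set disjointness, they obtained query lower bounds for counting edges, cliques and other subgraphs, for sampling edges, and for estimating edge connectivity and degree moments. We prove the reduction in full generality in three sentences. That proof is a trimmed form of the known simulation argument and contains no new idea.

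The substantial simplification is in the lower bounds. We derive all of them from one union bound, using neither the reduction nor any result of communication complexity. The bounds for triangles, $r$-cliques and edge connectivity come from a single construction, a $2$-lift with a few randomly switched edges, and they allow uniform edge samples. One further construction replaces the four cases in the analysis of degree moments.
\end{abstract}

\section{Introduction}

Two-party communication complexity~\cite{Yao} is a standard source of hardness for algorithms that see only part of their input. Blais, Brody, and Matulef~\cite{BBM} brought it to property testing, and Goldreich~\cite{Gol} gave their method a general formulation. Eden and Rosenbaum~\cite{ER} extended it to arbitrary queries on graphs. A lower bound in their framework rests on three steps:
\begin{enumerate}
\item set disjointness requires linear communication~\cite{KS,Raz};
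\item an instance $(x,y)$ of disjointness is encoded as a graph, and every query to that graph is answered by a short protocol;
\item a reduction theorem turns a query algorithm into a protocol.
\end{enumerate}
The third step is the main theorem of~\cite{ER}, but the difficult mathematics lies in the first.

The graphs used in~\cite{ER} depend on $(x,y)$ only through the coordinatewise product of $x$ and $y$. Thus the division of the input between two parties is never exploited. What these graphs have in common is more elementary: each is a fixed graph with a hidden modification that any given query is unlikely to notice. In this paper we argue from that property directly, and choose the graphs so that it can be read off from their definition.

\subsection{Our Results}

We first prove the reduction theorem~\cite[Theorem~3.3]{ER} at full strength (Theorem~\ref{thm:reduction}). Our proof drops a case distinction and a factor of $2$. It is otherwise the simulation of~\cite{BBM,Gol,ER}, and we do not claim an essentially simpler argument for that statement taken alone.

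What we simplify is the complete proof of the lower bounds for which the theorem was introduced. All three steps above are replaced by Lemma~\ref{lem:main}, which has a one-paragraph proof. It says that if a random change to a graph alters the correct output, but alters the answer to each query with probability at most $p$, then $\Omega(1/p)$ queries are needed. We apply it to each of the six problems of~\cite{ER}, whose results we cite by their arXiv numbers.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
Problem & Lower bound & In~\cite{ER} & Here\\ \hline
$\mu$ extra copies of a $k$-vertex graph & $n/\mu^{1/k}$ & 4.1, 4.3 & \ref{thm:subgraph}, \ref{cor:count}\\
counting edges & $n/\sqrt{\e m}$ & 4.2 & \ref{cor:count}\\
\quad with degree queries only & $n^2/m$ & A.1 & \ref{thm:degree}\\
sampling edges & $n/\sqrt m$ & 4.6 & \ref{thm:sampling}\\
counting $r$-cliques ($C$ of them) & $\min\{m,\ m^{r/2}/((cr)^rC)\}$ & 4.7, B.1 & \ref{thm:cliques}\\
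edge connectivity $k$ & $m/k$ & 4.9 & \ref{thm:connectivity}\\
degree moments & see Appendix~\ref{sec:moments} & C.3, C.4 & \ref{thm:moments}
\end{tabular}
\end{center}

The constructions also become shorter. For connectivity, one count of cut edges replaces five cases of edge-disjoint paths. The same family of graphs handles $r$-cliques for all $r$ and for both small and large clique counts. For moments, a minimum of four terms factors as a product of two minima and comes from one construction.

Lemma~\ref{lem:main} bounds the expected cost on the original graph and on the modified graph separately. This matters when the cost of an algorithm depends on the quantity it estimates. For example, our triangle bound is attained on a graph that has the stated number of triangles, whereas the reduction theorem leaves open that only the triangle-free instances are expensive.

\subsection{Related Work}

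The query model is due to Kaufman, Krivelevich, and Ron~\cite{KKR}. The bounds for subgraphs and connectivity originate in~\cite{ER}; the latter is tight up to polylogarithmic factors by Bishnu et al.~\cite{BGMP}. The other bounds were first proved in~\cite{Feige,GR} for edges, in~\cite{ERsample} for sampling, in~\cite{ELRS,ERScliques} for cliques, and in~\cite{GRS,ERSmoments} for moments. Our graphs descend from the ones in these papers. Hiding a dense subgraph, switching pairs of edges, and redirecting edges to hidden vertices of high degree all appear there.

The principle behind Lemma~\ref{lem:main} is also known. It is Nisan's block sensitivity bound~\cite{Nisan} in its fractional form~\cite{Aar,Tal,GSS}, stated here for arbitrary queries and for the cost on both inputs.

The closest earlier proofs replace disjointness by a query problem. T\v{e}tek and Thorup~\cite{TT} reduce from OR to triangle counting with neighborhood queries. Assadi and Nguyen~\cite{AN} reduce from a threshold problem to triangle counting, and obtain the optimal dependence on accuracy and confidence by means of KL-divergence. We also recall from Assadi's course notes on sublinear algorithms a reduction from OR to connectivity, using two cliques and one switched pair of edges. Our proofs have no intermediate problem and no oracle simulation, and the lemma they use is no longer than the usual proof of the bound for OR.

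Lifts of graphs are classical; see Amit and Linial~\cite{AL} for their connectivity and Bilu and Linial~\cite{BL} for $2$-lifts. The connectivity gadget of~\cite{ER} is in fact a $2$-lift of a complete bipartite graph. Our contribution is to use lifts as the common construction, with the short analysis that they permit.

\section{Preliminaries}

\subsection{Graph Query Models}

Graphs are simple, their vertex sets are known to the algorithm, and each vertex has an ordered list of neighbors. We write $\calG_n$ for the set of such graphs on $[n]$. A \dft{query} is any function on $\calG_n$, and $Q$ is the set of queries that an algorithm may ask. Outside Theorem~\ref{thm:reduction} and Lemma~\ref{lem:main}, and unless stated otherwise, $Q$ consists of the following:
\begin{enumerate}
\item \dft{degree queries}, which return the degree of a given vertex;
\item \dft{neighbor queries}, which return the $i$th neighbor of a given vertex, or report that there is none;
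\item \dft{pair queries}, which report whether two given vertices are adjacent.
\end{enumerate}
Some results also allow \dft{edge samples}, each of which returns an independent uniform edge.

Algorithms are randomized and adaptive, and halt with probability $1$. They must be correct with probability at least $2/3$ on each input, except in Section~\ref{sec:sampling}, where the requirement is on the output distribution. The \dft{cost} of an algorithm on a graph is its expected number of queries. On a random graph, we average over the graph as well.

\subsection{Communication Complexity Background}

This subsection is needed only for Theorem~\ref{thm:reduction}. Let $f:P\to\{0,1\}$, where $P\subseteq\{0,1\}^N\times\{0,1\}^N$. Alice holds $x$, Bob holds $y$, and they share random coins. A protocol computes $f$ if, for each $(x,y)\in P$, both parties output $f(x,y)$ with probability at least $2/3$. Its cost is the maximum over $P$ of the expected number of bits exchanged, and $R(f)$ is the least cost of such a protocol.

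\section{General Lower Bounds}

\subsection{The Reduction Theorem}

\begin{dfn}[\cite{ER}]
An \dft{embedding} of $f$ consists of a map $\calE:P\to\calG_n$ and a (partial) Boolean function $g$ on $\calG_n$ with $g(\calE(x,y))=f(x,y)$ for all $(x,y)\in P$. A query $q$ has \dft{communication cost} at most $B$ if there is a protocol $\Pi_q$ that, on every $(x,y)\in P$, gives both parties $q(\calE(x,y))$ without error and uses at most $B$ bits.
\end{dfn}

\begin{thm}[{cf.~\cite[Theorem~3.3]{ER}}]\label{thm:reduction}
Let $(\calE,g)$ be an embedding of $f$ in which every query in $Q$ has communication cost at most $B$. If an algorithm $\mA$ computes $g$ with cost at most $T$, then $T\ge R(f)/B$.
\end{thm}

\begin{proof}
Alice and Bob each run $\mA$ on the shared coins, and answer every query $q$ by running $\Pi_q$. The answers are always those of $\calE(x,y)$, so both carry out the same run of $\mA$ on this graph and output $f(x,y)$ with probability at least $2/3$. They exchange at most $B$ bits per query, so $R(f)\le BT$.
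\end{proof}

The theorem yields a numerical bound only once $R(f)$ has been bounded from below. We make no further use of it.

\subsection{Random Perturbations}

\begin{dfn}
A random graph $G^*$ on the vertex set of a fixed graph $G$ is a \dft{$p$-perturbation} of $G$ if $\Pr[q(G^*)\ne q(G)]\le p$ for every $q\in Q$.
\end{dfn}

\begin{lem}\label{lem:main}
Let $G^*$ be a $p$-perturbation of $G$. Run $\mA$ on $G$ and on $G^*$ with the same coins, chosen independently of $G^*$. If the two outputs differ with probability at least $\delta$, then $\mA$ has cost at least $\delta^2/(2p)$ on each of $G$ and $G^*$.
\end{lem}

\begin{proof}
Let $\tau$ be the number of queries in the shorter run, and let $t\ge0$ be an integer. The first $t$ queries of the run on $G$ (or all of them, if there are fewer) depend only on the coins. By a union bound, they all have the same answers in $G^*$ except with probability $tp$. If they do, and if $\tau\le t$, then the two runs are identical. Hence $\delta\le tp+\Pr[\tau>t]$, and
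\[
\E[\tau]=\sum_{t\ge0}\Pr[\tau>t]\ \ge\ \int_0^{\delta/p}(\delta-tp)\,dt=\frac{\delta^2}{2p}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:main}
Let $G^*$ be a $p$-perturbation of $G$, and suppose that no correct output for $G$ is correct for any value of $G^*$. Then every algorithm has cost at least $1/(18p)$ on $G$, and also on some value of $G^*$. If each vertex always has the same degree in $G^*$ as in $G$, this holds even with edge samples.
\end{cor}

\begin{proof}
Both runs are correct with probability at least $1/3$, so we may take $\delta=1/3$. If the degrees are fixed, then, as in~\cite{ER}, an edge sample can be replaced by one neighbor query: use the coins to pick a uniform pair $(v,i)$ with $1\le i\le\deg(v)$, and ask for the $i$th neighbor of $v$.
\end{proof}

We use two perturbations repeatedly.

\paragraph{Planting.} Suppose $G$ has a set of $w$ isolated vertices, and $J$ is a graph on $\ell\le w$ vertices. To \dft{plant} $J$ is to place a copy of it on a uniformly random $\ell$-subset of that set. The answer to a query can change only if the first vertex it names is in the subset. Thus planting gives an $(\ell/w)$-perturbation.

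\paragraph{Switching.} Let $F$ be a graph and $S\subseteq E(F)$. The \dft{$2$-lift} $F^S$ has vertex set $V(F)\times\{0,1\}$. If $v$ is the $i$th neighbor of $u$ in $F$, then the $i$th neighbor of $(u,a)$ is
\[
(v,1-a)\quad\text{if } uv\in S,\qquad\qquad (v,a)\quad\text{otherwise.}
\]
The degrees in $F^S$ do not depend on $S$, and the answer to a neighbor or pair query depends on the membership in $S$ of at most one edge. Thus if $X$ is a uniformly random $j$-subset of a set $E_0\subseteq E(F)$, then
\begin{equation}\label{eq:lift}
F^{S\triangle X}\text{ is a }(j/|E_0|)\text{-perturbation of }F^S\text{ with the same degrees.}
\end{equation}
This stays true if we add the same new vertices to both graphs, with the same edges at those vertices, placed last in all neighbor lists.

\section{Lower Bounds for Particular Problems}

\subsection{Counting Subgraphs}

In this subsection and the next, $n$ is even, $G'$ is any graph on $n/2$ vertices, and $G$ is $G'$ together with $n/2$ isolated vertices. Let $h_H(G)$ count the subgraphs of $G$ isomorphic to $H$. If $H$ has no isolated vertices, then $h_H(G)=h_H(G')$.

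\begin{thm}\label{thm:subgraph}
Let $H$ have $k$ vertices and at least one edge, and let $1\le\mu\le\binom{n/2}{k}$. An algorithm that distinguishes $n$-vertex graphs with $h_H(G)$ copies of $H$ from those with at least $h_H(G)+\mu$ copies has cost at least $n/(72k\mu^{1/k})$ on $G$.
\end{thm}

\begin{proof}
Let $\ell\le n/2$ be least with $\binom{\ell}{k}\ge\mu$. Since $\binom{z}{k}\ge(z/k)^k$ for $z\ge k$, we have $\ell\le2k\mu^{1/k}$. Plant $K_\ell$. Each $k$-subset of the clique carries a new copy of $H$, so Corollary~\ref{cor:main} applies with $p=2\ell/n$.
\end{proof}

The statement in~\cite{ER} has ``exactly'' in place of ``at least''; the form above is the one proved and used there.

\begin{cor}\label{cor:count}
Fix $r\ge2$. Let $0<\e<1/3$, and let $G'$ have $C\ge1$ cliques of size $r$. A $(1\pm\e)$-approximation of the number of $r$-cliques costs $\Omega(n/\lceil\e C\rceil^{1/r})$ on $G$. In particular, for $\e m\ge1$, approximating the number $m$ of edges costs $\Omega(n/\sqrt{\e m})$.
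\end{cor}

\begin{proof}
Take $H=K_r$ and $\mu=\lceil3\e C\rceil\le C\le\binom{n/2}{r}$. The estimate distinguishes $C$ from any count of at least $C+\mu$, because $(1-\e)(1+3\e)>1+\e$.
\end{proof}

\subsection{Sampling Edges}\label{sec:sampling}

\begin{thm}\label{thm:sampling}
Let $G'$ have $m\ge1$ edges. Suppose that $\mA$ outputs an edge of its input whose distribution is within total variation distance $1/3$ of uniform. Then $\mA$ has cost $\Omega(n/\sqrt m)$ on $G$.
\end{thm}

\begin{proof}
Plant $K_\ell$, where $\ell\le\min\{n/2,4\sqrt m\}$ is least with $\binom{\ell}{2}\ge m$. At least half of the edges of $G^*$ are planted, so the run on $G^*$ returns a planted edge with probability at least $1/2-1/3$. The run on $G$ never does. Apply Lemma~\ref{lem:main} with $\delta=1/6$ and $p=2\ell/n$.
\end{proof}

\subsection{Counting Triangles and Cliques}

Any multiplicative approximation to the number of $r$-cliques decides whether that number is zero, so it suffices to treat the following decision problem.

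\begin{thm}\label{thm:cliques}
Let $r\ge3$, $m\le\binom n2$ and $1\le C\le(\sqrt m/(24r))^r$. An algorithm that distinguishes graphs with no $r$-clique from graphs with at least $C$ of them has cost
\[
\Omega\left(\min\left\{m,\ \frac{m^{r/2}}{(24r)^r\,C}\right\}\right)
\]
on some graph with $n$ vertices, $\Theta(m)$ edges and $\Theta(C)$ cliques of size $r$, even with edge samples. The implied constants are absolute.
\end{thm}

For larger $C$ the displayed expression is less than $1$. For $r=3$ it is $\Theta(\min\{m,m^{3/2}/C\})$.

\begin{proof}
Let $F$ be complete $r$-partite with parts $V_1,\dots,V_r$, where $|V_1|=|V_2|=\ell$, and put $t=|V_3|\cdots|V_r|$. Let $S$ be the set of $\ell^2$ edges between $V_1$ and $V_2$, and let $X\subseteq S$.

We count the $r$-cliques of $F^{S\setminus X}$. Such a clique has one vertex $(v_i,a_i)$ with $v_i\in V_i$ for each $i$. No edge at $v_3$ lies in $S$, so all the $a_i$ equal $a_3$. The resulting set is a clique exactly when $v_1v_2\in X$. Hence there are $2|X|t$ cliques, and $F^S$ has none. Taking $X$ uniform of size $j=\lceil C/t\rceil$, we get the lower bound $\ell^2/(18j)$ from~\eqref{eq:lift} and Corollary~\ref{cor:main}, provided that $j\le\ell^2$.

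It remains to choose the sizes. Put $\ell=\lfloor\sqrt m/6\rfloor$ and $b=\lfloor\ell/r\rfloor$. Since $\sqrt m\ge24r$, we have $\ell\ge\sqrt m/12$ and $b\ge\sqrt m/(24r)$, so $C\le b^r$. Choose $|V_3|,\dots,|V_r|\in[b]$ to maximize $t$ subject to $t\le C$. Enlarging a part by one vertex at most doubles $t$, so either $t=b^{r-2}$ or $t>C/2$. In both cases $j\le\ell^2$ and $j\le2\max\{1,C/b^{r-2}\}$, whence
\[
\frac{\ell^2}{18j}\ \ge\ \frac1{36}\min\left\{\ell^2,\ \frac{b^r}{C}\right\}.
\]
The number of cliques is $2jt\in[2C,4C]$. As $F$ has at most $3\ell$ vertices, the lift has between $2\ell^2$ and $9\ell^2$ edges and at most $6\ell\le n$ vertices. Add isolated vertices to reach $n$.
\end{proof}

\subsection{Computing Edge Connectivity}

\begin{claim}\label{clm:cut}
If $F$ is $2j$-edge-connected and $X\subseteq E(F)$ has size $j$, then $F^X$ is $2j$-edge-connected.
\end{claim}

\begin{proof}
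Let $U$ be a nonempty proper set of vertices of $F^X$, and let $\phi(v)\in\{0,1,2\}$ count the copies of $v$ in $U$. The two copies of an edge $uv$ match the copies of $u$ with those of $v$, so if $\phi(u)\ne\phi(v)$, one of them leaves $U$. If $\phi$ is not constant, then $F$ has at least $2j$ such edges, and we are done.

Otherwise $\phi\equiv1$. Let $Y$ be the set of edges of $F$ with exactly one end in $\{v:(v,1)\in U\}$. Both copies of each edge in $X\triangle Y$ leave $U$. Since $Y$ is empty or has at least $2j$ edges, $|X\triangle Y|\ge j$.
\end{proof}

\begin{thm}\label{thm:connectivity}
Let $k\ge1$, $n\ge6$ and $2kn\le m\le\binom n2$. An algorithm that distinguishes disconnected graphs from $k$-edge-connected graphs has cost $\Omega(m/k)$ on some $k$-edge-connected graph with $n$ vertices and $\Theta(m)$ edges, even with edge samples.
\end{thm}

\begin{proof}
Put $j=\lceil k/2\rceil$, and let $F$ be any $2j$-edge-connected graph with $h=\lfloor n/2\rfloor$ vertices and $\Theta(m)$ edges. Such a graph exists. Indeed, $h\ge\max\{3,2k\}\ge2j+1$, so we may start from $K_{2j+1}$ and join each remaining vertex to $2j$ of its vertices. This uses at most $2jh\le m/2$ edges, and we add more until there are $\min\{\lfloor m/2\rfloor,\binom h2\}$.

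Let $X$ be a uniform $j$-subset of $E(F)$. Then $F^{\varnothing}$ is disconnected, while $F^X$ is $k$-edge-connected by Claim~\ref{clm:cut}. If $n$ is odd, add to both graphs a vertex joined to $k$ fixed vertices of $V(F)\times\{0\}$, which preserves both properties. By~\eqref{eq:lift} and Corollary~\ref{cor:main}, the cost is at least $|E(F)|/(18j)=\Omega(m/k)$.
\end{proof}

\section{Discussion}

\paragraph{Where communication is still useful.} Lemma~\ref{lem:main} does not replace Theorem~\ref{thm:reduction} for global queries. Consider queries that return the size of a cut. If two graphs have different edge sets, the difference of their cut functions is a nonzero multilinear polynomial of degree $2$, so it is nonzero on at least a quarter of all cuts. By averaging, every perturbation that always changes the edge set has $p\ge1/4$. In contrast, a cut query has communication cost $O(\log n)$ whenever the edges are partitioned between the parties.

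\paragraph{Dependence on the accuracy.} Our bounds for cliques and connectivity with edge samples separate zero from a positive value. They do not show the factor $1/\e^2$ that Assadi and Nguyen~\cite{AN} obtain for triangles by comparing two biased distributions.

\begin{que}
For which graphs $H$ do random $2$-lifts give tight lower bounds, in all parameters, for counting copies of $H$ with edge samples?
\end{que}

\begin{thebibliography}{99}\small
\bibitem{Aar} S.~Aaronson. Quantum certificate complexity. \emph{J. Comput. Syst. Sci.} 74, 2008.
\bibitem{AL} A.~Amit and N.~Linial. Random graph coverings I: General theory and graph connectivity. \emph{Combinatorica} 22, 2002.
\bibitem{AN} S.~Assadi and H.-A.~Nguyen. Asymptotically optimal bounds for estimating H-index in sublinear time with applications to subgraph counting. arXiv:2209.08114.
\bibitem{BL} Y.~Bilu and N.~Linial. Lifts, discrepancy and nearly optimal spectral gap. \emph{Combinatorica} 26, 2006.
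\bibitem{BGMP} A.~Bishnu, A.~Ghosh, G.~Mishra, and M.~Paraashar. Query complexity of global minimum cut. arXiv:2007.09202.
\bibitem{BBM} E.~Blais, J.~Brody, and K.~Matulef. Property testing lower bounds via communication complexity. \emph{Comput. Complexity} 21, 2012.
\bibitem{ELRS} T.~Eden, A.~Levi, D.~Ron, and C.~Seshadhri. Approximately counting triangles in sublinear time. \emph{FOCS}, 2015.
\bibitem{ERScliques} T.~Eden, D.~Ron, and C.~Seshadhri. On approximating the number of $k$-cliques in sublinear time. arXiv:1707.04858.
\bibitem{ERSmoments} T.~Eden, D.~Ron, and C.~Seshadhri. Sublinear time estimation of degree distribution moments: The degeneracy connection. arXiv:1604.03661.
\bibitem{ER} T.~Eden and W.~Rosenbaum. Lower bounds for approximating graph parameters via communication complexity. \emph{APPROX/RANDOM}, 2018. arXiv:1709.04262.
\bibitem{ERsample} T.~Eden and W.~Rosenbaum. On sampling edges almost uniformly. \emph{SOSA}, 2018.
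\bibitem{Feige} U.~Feige. On sums of independent random variables with unbounded variance and estimating the average degree in a graph. \emph{SIAM J. Comput.} 35, 2006.
\bibitem{GSS} J.~Gilmer, M.~Saks, and S.~Srinivasan. Composition limits and separating examples for some Boolean function complexity measures. \emph{Combinatorica} 36, 2016.
\bibitem{Gol} O.~Goldreich. On the communication complexity methodology for proving lower bounds on the query complexity of property testing. ECCC TR13-073, 2013.
\bibitem{GR} O.~Goldreich and D.~Ron. Approximating average parameters of graphs. \emph{Random Structures Algorithms} 32, 2008.
\bibitem{GRS} M.~Gonen, D.~Ron, and Y.~Shavitt. Counting stars and other small subgraphs in sublinear-time. \emph{SIAM J. Discrete Math.} 25, 2011.
\bibitem{KS} B.~Kalyanasundaram and G.~Schnitger. The probabilistic communication complexity of set intersection. \emph{SIAM J. Discrete Math.} 5, 1992.
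\bibitem{KKR} T.~Kaufman, M.~Krivelevich, and D.~Ron. Tight bounds for testing bipartiteness in general graphs. \emph{SIAM J. Comput.} 33, 2004.
\bibitem{Nisan} N.~Nisan. CREW PRAMs and decision trees. \emph{SIAM J. Comput.} 20, 1991.
\bibitem{Raz} A.~Razborov. On the distributional complexity of disjointness. \emph{Theoret. Comput. Sci.} 106, 1992.
\bibitem{Tal} A.~Tal. Properties and applications of Boolean function composition. \emph{ITCS}, 2013.
\bibitem{TT} J.~T\v{e}tek and M.~Thorup. Edge sampling and graph parameter estimation via vertex neighborhood accesses. arXiv:2107.03821.
\bibitem{Yao} A.~C.-C.~Yao. Some complexity questions related to distributive computing. \emph{STOC}, 1979.
\end{thebibliography}

\appendix

\section{Counting Edges with Degree Queries}

\begin{thm}\label{thm:degree}
Let $h=\lfloor n/3\rfloor$, $d\in[h]$ and $m=dh$. An algorithm that uses only degree queries and outputs an estimate in $[\,|E|,2|E|)$ has cost $\Omega(n^2/m)$ on some graph with $n$ vertices and $m$ edges.
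\end{thm}

\begin{proof}
Let $G$ be a $d$-regular bipartite graph on $2h$ vertices, together with $n-2h\ge h$ isolated vertices. To form $G^*$, delete all edges, choose $d$ of the formerly isolated vertices at random, and join each of them to the $2h$ vertices of the bipartite graph. The number of edges doubles, and only the $d$ chosen degrees change. Corollary~\ref{cor:main} with $p=d/h$ gives the bound $h/(18d)=h^2/(18m)$.
\end{proof}

\section{Computing Moments of the Degree Distribution}\label{sec:moments}

Let $M_s(G)=\sum_v\deg(v)^s$. The \dft{arboricity} of a graph is the least number of forests that cover its edges. The range of parameters below is the one used in~\cite[Claim~C.1]{ER}.

\begin{thm}\label{thm:moments}
Fix $s,\gamma\ge1$. Let $n$ and $\alpha$ be positive integers, and let $\alpha^{s+1}\le M\le\alpha n^s$. An algorithm that outputs a value in $[M_s/\gamma,\gamma M_s]$ on graphs of arboricity $\alpha$ has cost
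\[
\Omega\left(\frac{n\alpha^{1/s}}{M^{1/s}}+\min\left\{\frac{n\alpha}{M^{1/s}},\ n^{1-1/s},\ \frac{n^s\alpha}{M},\ \frac{n^{s-1/s}}{M^{1-1/s}}\right\}\right)
\]
on some graph with $\Theta(n)$ vertices, arboricity $\alpha$ and $M_s=\Theta(M)$. The constants depend only on $s$ and $\gamma$.
\end{thm}

\begin{proof}
It suffices to treat the two summands separately. Note that $\alpha\le n$. Every graph below has a component $K_{2\alpha}$, which contributes at most $2^{s+1}M$ to $M_s$. This component has arboricity exactly $\alpha$: it splits into $\alpha$ Hamiltonian paths, and it has too many edges for fewer forests.

Fix an integer $L>\gamma^2(2^{s+1}+2)$. In both constructions we will have $M_s(G)\le(2^{s+1}+2)M$ and $LM\le M_s(G^*)=O(M)$. Then no output is correct for both graphs, and Corollary~\ref{cor:main} applies.

\paragraph{The first summand.} Let $G$ be $K_{2\alpha}$ with $2Ln$ isolated vertices. Put $D=\lceil(LM/\alpha)^{1/s}\rceil$, so that $\alpha\le D\le Ln$, and plant $K_{\alpha,D}$. This graph is a union of $\alpha$ stars, and it adds between $\alpha D^s$ and $2\alpha D^s$ to $M_s$. We may take $p=D/(Ln)$, which gives the first summand.

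\paragraph{The second summand.} This summand is the product
\begin{equation}\label{eq:product}
\min\{\alpha,\ (M/n)^{1/s}\}\cdot\min\{n/M^{1/s},\ n^s/M\}.
\end{equation}
If $M<n$, it is at most $n/M^{1/s}$ and the first summand dominates. So assume $M\ge n$, and put
\[
d=\min\{\alpha,\lfloor(M/n)^{1/s}\rfloor\},\quad D=\min\{n,\lceil M^{1/s}\rceil\},\quad N=d\lfloor n/D\rfloor,\quad j=\lceil LM/D^s\rceil.
\]
Then $1\le d\le D\le n$ and $D^s\le2^sM$. Hence $dn/(2D)\le N\le n$ and $j=\Theta(M/D^s)$. It follows that $N/j=\Omega(dnD^{s-1}/M)$, which is at least a constant times~\eqref{eq:product}. If $j>N$, then~\eqref{eq:product} is $O(1)$, and the first summand, being at least $1$, again dominates. So assume $j\le N$.

Take $d$ edge-disjoint perfect matchings of $K_{n,n}$. From each, select $\lfloor n/D\rfloor$ disjoint \emph{blocks} of $D$ edges, and give each of the $N$ blocks its own new isolated vertex, its \emph{hub}. Let $G$ consist of the matchings, the hubs and $K_{2\alpha}$. The matchings contribute $2nd^s\le2M$ to $M_s(G)$.

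To form $G^*$, choose $j$ blocks at random. Replace each edge $uv$ of a chosen block by $uw$ and $vw$, where $w$ is the hub of the block, keeping the positions in the neighbor lists of $u$ and $v$. The chosen hubs now have degree $2D$ and no other degree changes, so $M_s$ grows by $j(2D)^s$, which is at least $LM$ and is $O(M)$. Each perfect matching has become a forest of stars, so the arboricity is still $\alpha$.

Finally, the answer to each query depends on at most one block. If the query names a hub, this is the block of the first hub it names. Otherwise it is the block, if any, containing the edge of $G$ that the query asks about. Thus $p=j/N$, and Corollary~\ref{cor:main} gives the bound $N/(18j)$.
\end{proof}

\end{document}
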